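\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sing}{\mathrm{Sing}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\title[Minimal sets and Lagrangian fibrations]{Exceptional minimal sets and holomorphic Lagrangian fibrations}
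\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a compact hyperk\"ahler manifold of dimension $2n\geq 6$, projective or not, every leaf of a codimension one holomorphic foliation accumulates on the singular set. This is the analog of Lins Neto's theorem for $\PP^n$, with the same range of $n$. In dimension four, any counterexample is pulled back from a counterexample on $\PP^2$ by a Lagrangian fibration.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a hyperk\"ahler manifold of complex dimension $2n$. By this we mean that $X$ is compact, K\"ahler and simply connected, and that $H^{2,0}(X)$ is spanned by a symplectic form $\sigma$.

In many respects $X$ behaves like projective space of half its dimension. By Matsushita \cite{Ma}, a fibration $f:X\to B$ onto a normal base with $0<\dim B<2n$ is Lagrangian. Hwang \cite{Hw} and Greb-Lehn \cite{GL} proved that a smooth base is $\PP^n$, and Li-Tosatti \cite{LT} approached this theorem through special K\"ahler geometry. The smoothness of the base has now been established \cite{OA1,Liu,Liu2,Xu}, and so has the SYZ conjecture, which produces such fibrations \cite{EM,OA2}. Here we show that the resemblance to $\PP^n$ extends to the dynamics of foliations, whether or not $X$ is fibered.

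Let $\F$ be a codimension one holomorphic foliation on a compact complex manifold. An {\em exceptional set} of $\F$ is a nonempty compact union of leaves which is disjoint from $\Sing(\F)$. Each of these contains a minimal one, called an exceptional minimal set. Camacho-Lins Neto-Sad \cite{CLS} raised the question of their existence on projective space, and the basic result is:

\begin{theorem}[Lins Neto \cite{LN}]\label{ln}
If $n\geq 3$, no codimension one holomorphic foliation on $\PP^n$ has an exceptional set.
\end{theorem}

Brunella \cite{Br} conjectured that the same holds on any compact manifold of dimension at least three, provided that the normal bundle of $\F$ is ample. This was proved by Brunella-Perrone \cite{BP} when the Picard group is $\mathbb{Z}$, and by Adachi-Brinkschulte \cite{AB} in general. On a hyperk\"ahler manifold the normal bundle need not be ample, and there may be no ample line bundle at all. Our main result has no positivity or projectivity assumption:

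\begin{theorem}\label{main}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq 4$, and let $\F$ be a codimension one holomorphic foliation on $X$.
\begin{itemize}
\item[(a)] If $n\geq 3$, then $\F$ has no exceptional set. Equivalently, the closure of every leaf meets $\Sing(\F)$.
\item[(b)] If $n=2$ and $\M$ is an exceptional set of $\F$, then there are a Lagrangian fibration $f:X\to\PP^2$ and a foliation $\G$ on $\PP^2$ with an exceptional set $K$, such that $\F=f^*\G$ and $\M=f^{-1}(K)$.
\end{itemize}
\end{theorem}

Exceptional sets do exist when $n=1$, for instance the smooth fibers of an elliptic $K3$ surface. Taking products with such a surface shows that the assumption $h^{2,0}(X)=1$ is needed in every dimension.

\begin{corollary}\label{levi}
If $n\geq 3$, or if $n=2$ and $X$ has no Lagrangian fibration, then no closed real analytic Levi-flat hypersurface of $X$ is invariant under a codimension one holomorphic foliation on $X$.
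\end{corollary}

The idea of the proof is as follows. By Bott's vanishing theorem, $\Sing(\F)$ has a component of dimension $2n-2$. On the other hand, we will show that every compact subvariety which avoids an exceptional set is isotropic for $\sigma$, and so has dimension at most $n$. These two facts are incompatible when $n\geq 3$.

Section \ref{se2} collects the results that we quote. In Section \ref{se3} we use the quaternionic structure of a Ricci-flat metric to show that an exceptional set meets every divisor. The linear algebra here is the same as in Verbitsky's vanishing theorem \cite{Ve2}. It follows that the normal bundle $N$ of $\F$ lies in the closure of the birational K\"ahler cone, so it is either big or isotropic for the Beauville-Bogomolov form. In Section \ref{se4} we adapt a gluing construction of Brunella \cite{Br}, so that it allows singular metrics on $N$ and also yields a complete K\"ahler metric on the complement of the exceptional set. The isotropy statement is proved in Section \ref{se5}. When $N$ is big, it comes from a vanishing argument in the manner of Grauert-Riemenschneider \cite{GRi}. When $N$ is isotropic, a birational model of $X$ is fibered over $\PP^n$. A result of Voisin \cite{Vo}, used in the same way as in \cite{LT}, shows that $\F$ is tangent to the fibers, and as in \cite{LN} we then appeal to the solution of the Levi problem on $\PP^n$. Section \ref{se6} concludes the proof, and Section \ref{se7} explains why the method does not reach arbitrary Levi-flat hypersurfaces.

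\begin{rmk}
We do not settle the problem on $\PP^2$, to which part (b) reduces the case of fourfolds. Our results also do not bear on the larger questions that remain after \cite{EM,OA1}, namely the classification of hyperk\"ahler manifolds and the finiteness of their deformation types when $b_2\leq 4$.
\end{rmk}

\section{Hyperk\"ahler manifolds and foliations}\label{se2}

\subsection{Notation}
From now on $n\geq 2$, and $\omega$ is a Ricci-flat K\"ahler metric on $X$. The foliation $\F$ is given by a line bundle $N$ and a section $\theta\in H^0(X,\Omega^1_X\otimes N)$ with $\theta\wedge d\theta=0$, whose zero set $S=\Sing(\F)$ has codimension at least two. We use the same letter for a line bundle or divisor and its class. A prime divisor is {\em invariant} if $\theta$ pulls back to zero on its regular part, and a subvariety is {\em isotropic} if $\sigma$ does. We will use the standard fact that every subvariety of an isotropic subvariety is isotropic.

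The set $X\backslash S$ is covered by foliated charts $U_j$. These are polydiscs whose first coordinate $t_j$ satisfies $\theta=dt_j\otimes e_j$ for a frame $e_j$ of $N$. On overlaps $t_i$ is locally a biholomorphic function of $t_j$, so that
\begin{equation}\label{trans}
dt_i=g_{ij}\,dt_j,\qquad e_j=g_{ij}\,e_i,
\end{equation}
where $g_{ij}$ is locally constant along the leaves. In particular $N$ is flat on each leaf.

\subsection{The Beauville-Bogomolov form}
Let $q$ be the Beauville-Bogomolov form. There are constants $c,c'>0$ such that for all real $(1,1)$-classes $\alpha,\beta$,
\begin{equation}\label{fuj}
\int_X\alpha\,\beta\,(\sigma\ov{\sigma})^{n-1}=c\,q(\alpha,\beta),\qquad
\int_X\alpha\,\omega^{2n-1}=c'\,q(\alpha,\omega)\,q(\omega)^{n-1}.
\end{equation}
Since $n\geq 2$, the map $\mathrm{Sym}^2H^2(X,\R)\to H^4(X,\R)$ is injective \cite{Ve}, and so
\begin{equation}\label{square}
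\alpha^2\neq 0\quad\text{for all }\ 0\neq\alpha\in H^2(X,\R).
\end{equation}

A {\em model} of $X$ is a hyperk\"ahler manifold $X'$ with a bimeromorphic map to $X$. Such a map is an isomorphism outside analytic subsets of codimension at least two, and it identifies the second cohomology groups together with their forms $q$ \cite{Hu}. Let $\mathcal{B}\subset H^{1,1}(X,\R)$ be the closure of the union of the K\"ahler cones of all models. It lies in the closure of the positive cone $\{q(\alpha)>0,\ q(\alpha,\omega)>0\}$.

\begin{theorem}[Huybrechts \cite{Hu,Hu2}, Boucksom {\cite[\S 4]{Bo}}]\label{cones}\
\begin{itemize}
\item[(a)] If the positive cone contains the class of a line bundle, then $X$ is projective and this line bundle is big.
\item[(b)] A class in the closure of the positive cone is nef if it is nonnegative on all rational curves.
\item[(c)] The cone $\mathcal{B}$ is $q$-dual to the pseudoeffective cone. Every pseudoeffective class is the sum of a class in $\mathcal{B}$ and a nonnegative combination of uniruled prime divisors.
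\end{itemize}
\end{theorem}

We also recall how $q$ is computed on a uniruled prime divisor $D$. Let $\ti{D}$ be a K\"ahler resolution of $D$. Since $D$ is a hypersurface, $\sigma^{n-1}$ is nonzero on $\ti{D}$. Holomorphic forms descend to the rational quotient of $\ti{D}$, which therefore has dimension $2n-2$. The general fiber $C$ of the quotient map is then a smooth rational curve with trivial normal bundle in $\ti{D}$. By \eqref{fuj} and Fubini's theorem, there is $c_D>0$ with
\begin{equation}\label{ruling}
q(\alpha,D)=c_D\,(\alpha\cdot C)\quad\text{for all }\alpha\in H^{1,1}(X,\R).
\end{equation}

\subsection{Lagrangian fibrations}
The following combines the SYZ theorem \cite[Theorem 1.2]{EM}, \cite{OA2} with the determination of the base \cite{OA1}, \cite[Theorem 1.2]{Liu}, \cite{Liu2,Xu}.

\begin{theorem}\label{syz}
Let $L$ be a nontrivial nef line bundle on $X$ with $q(L)=0$. Then there is a Lagrangian fibration $f:X\to\PP^n$ such that $L^m=f^*A$ for some $m>0$ and some ample line bundle $A$.
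\end{theorem}

Every component of every fiber of $f$ is Lagrangian \cite{Ma2}. In particular $f$ is equidimensional, hence open. Over the set $B^\circ$ of regular values the fibers are tori, and by \cite[Lemma 5.5]{Vo} (see also \cite[\S 7]{LT}) we have
\begin{equation}\label{voisin}
\dim H^0(B^\circ,R^2f_*\R)=1.
\end{equation}

\begin{corollary}\label{model}
Let $L$ be a nontrivial line bundle with $L\in\mathcal{B}$ and $q(L)=0$. Then $L$ is nef on some model of $X$.
\end{corollary}
\begin{proof}
Suppose first that $X$ is not projective. By Theorem \ref{cones} (a), $q$ is negative semidefinite on the N\'eron-Severi group, so $L$ lies in its kernel. The class of a curve is $q$-dual to a rational $(1,1)$-class. Hence $L$ has degree zero on all curves, and it is nef by Theorem \ref{cones} (b). Note that this only used that $L$ is isotropic and lies in the closure of the positive cone.

Suppose now that $X$ is projective. A very general small deformation of $(X,L)$ has Picard rank one, so the previous paragraph and Theorem \ref{syz} apply to it. By semicontinuity, a positive multiple of $L$ is represented by an effective divisor $\Delta$ on $X$. For small $\ve>0$, the minimal model program for $(X,\ve\Delta)$ terminates by \cite{LP}. Its flops preserve smoothness by \cite{Na}. A divisorial contraction on a smooth model would give, by \eqref{ruling}, a prime divisor $D$ with $q(L,D)<0$, which Theorem \ref{cones} (c) excludes. So the program ends with a model on which $L$ is nef.
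\end{proof}

\subsection{The singular set}

\begin{lemma}\label{degree}
We have $q(N,\omega)>0$, and $q(N,\beta)\geq 0$ for all $\beta\in\mathcal{B}$.
\end{lemma}
\begin{proof}
Equip $N$ with a metric whose curvature is $\omega$-harmonic. Then $\Omega^1_X\otimes N$ is Hermitian-Einstein and has the nonzero section $\theta$. The Bochner formula gives $\int_X N\,\omega^{2n-1}\geq 0$, and in the case of equality $\theta$ is parallel. The holonomy group $Sp(n)$ preserves no line in the cotangent space, so the inequality is strict. This proves the first claim, by \eqref{fuj}. The pair $(N,\theta)$ extends to every model of $X$, and the same argument applies to every K\"ahler class there.
\end{proof}

\begin{lemma}[Baum-Bott \cite{BB}]\label{bott}
The class $N^2$ is a linear combination of the classes of the $(2n-2)$-dimensional components of $S$. In particular, such a component exists.
\end{lemma}
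\begin{proof}
By Bott's vanishing theorem, $N^2$ restricts to zero in $H^4(X\backslash S,\C)$. Since $S$ has codimension at least two, the kernel of this restriction is spanned by its components of codimension exactly two. Finally $N^2\neq 0$, by Lemma \ref{degree} and \eqref{square}.
\end{proof}

\section{Divisors and the normal bundle}\label{se3}

From here until the end of the proof of Theorem \ref{main}, $\M$ is an exceptional set of $\F$.

\subsection{A maximum principle}

\begin{proposition}\label{meets}
Every prime divisor $D\subset X$ meets $\M$.
\end{proposition}
\begin{proof}
Let $I,J,K$ be the parallel complex structures of the Ricci-flat metric, where $I$ is the given one, and let $\omega=\omega_I,\omega_J,\omega_K$ be their K\"ahler forms. The harmonic representative of $2\pi[D]$ can be written as
$$\eta=\lambda\omega+\eta_0,$$
where $\eta_0$ is harmonic, primitive and of type $(1,1)$. The constant $\lambda$ is positive, because $D$ has positive volume.

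The $(2,0)$-part of $\eta_0$ with respect to $J$ is harmonic, so it is a constant multiple of $\omega_K+i\omega_I$. But $\eta_0$ is pointwise orthogonal to $\omega_I$ and to $\omega_K$, so this multiple is zero. Thus $\eta_0$ is $J$-invariant. As $IJ=-JI$, we get $\eta_0(Jv,IJv)=-\eta_0(v,Iv)$, and hence
\begin{equation}\label{trace}
\eta(v,Iv)+\eta(Jv,IJv)=2\lambda|v|^2
\end{equation}
for every real tangent vector $v$.

Let $h$ be a metric on $\mathcal{O}(D)$ with curvature $\eta$, and let $u=-\log|s_D|^2_h$, so that $\ddbar u=\eta$ on $X\backslash D$. If $D\cap\M=\emptyset$, then $u|_{\M}$ attains its maximum at some point $x$. The leaf through $x$ lies in $\M$, so $\eta\leq 0$ on its tangent space $H$. The subspace $H\cap JH$ has real codimension at most $4<4n$, so it contains a vector $v\neq 0$. Both $v$ and $Jv$ lie in $H$, which contradicts \eqref{trace}.
\end{proof}

\begin{corollary}\label{noinv}
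No prime divisor is invariant. If $A\subsetneq X$ is an analytic subset, then $\M\backslash A$ is dense in $\M$.
\end{corollary}
\begin{proof}
Suppose that $D$ is invariant, and let $x\in D\cap\M$. In a foliated chart around $x$, the function $t_j$ is constant on each local branch of $D$ at $x$. So near $x$ the divisor $D$ is the plaque through $x$. It follows that $D\cap\M$ is open and closed in $D$, and it is nonempty by Proposition \ref{meets}. Hence $D$ is a compact leaf. Its normal bundle $N|_D$ is flat, so $D^2=0$ in $H^4(X,\R)$, contrary to \eqref{square}.

If a plaque were contained in $A$, then a divisorial component of $A$ would be invariant. So $A$ meets each plaque in a nowhere dense subset, and the second claim follows.
\end{proof}

\subsection{Positivity of the normal bundle}

\begin{proposition}\label{mov}
We have $N\in\mathcal{B}$. Consequently, either $q(N)>0$ and $N$ is big, or $q(N)=0$.
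\end{proposition}
\begin{proof}
Let $D$ be a uniruled prime divisor, and let $C\subset\ti{D}$ be as in \eqref{ruling}. The bundle $\Omega^1_{\ti{D}}|_C$ is an extension of $\mathcal{O}(-2)$ by a trivial bundle. If $N\cdot C<0$, then $(\Omega^1_{\ti{D}}\otimes N)|_C$ has no nonzero sections. The pullback of $\theta$ to $\ti{D}$ then vanishes, which contradicts Corollary \ref{noinv}. So $q(N,D)\geq 0$ by \eqref{ruling}.

By Lemma \ref{degree} and Theorem \ref{cones} (c), it follows that $N$ pairs nonnegatively with every pseudoeffective class, and hence that $N\in\mathcal{B}$. The last assertion is Theorem \ref{cones} (a).
\end{proof}

\section{Estimates near the exceptional set}\label{se4}

\subsection{Transverse distance functions}
Choose finitely many foliated charts $U_j$ meeting $\M$, with $|t_j|<10^{-2}$, and open sets $U_j'\Subset U_j''\Subset U_j$ such that the $U_j'$ cover $\M$. We have $\M\cap U_j=t_j^{-1}(K_j)$ for a relatively closed subset $K_j$ of a disc. On $U_j\backslash\M$ we set
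$$\delta_j=\mathrm{dist}(t_j,K_j),\qquad \gamma_j=\frac{i\,dt_j\wedge d\ov{t}_j}{\delta_j^2\,(\log\delta_j^2)^2}.$$
Near a point of $\M\cap U_i\cap U_j$, the coordinate change $t_j\mapsto t_i$ is conformal with derivative $g_{ij}$, and it carries the germ of $K_j$ to the germ of $K_i$. Therefore
\begin{equation}\label{ratio}
\frac{\delta_i}{|g_{ij}|\,\delta_j}\to 1\quad\text{and}\quad\frac{\gamma_i}{\gamma_j}\to 1
\end{equation}
as we approach $\M$, uniformly on $U_i''\cap U_j''$. We will use the function
$$G(r)=-\log r^2-\log(-\log r^2),$$
which is decreasing for $0<r<e^{-1}$.

\begin{lemma}\label{local}
Near $\M$ we have $\ddbar G(\delta_j)\geq\frac19\gamma_j$ on $U_j''\backslash\M$, in the sense of currents.
\end{lemma}
\begin{proof}
This is a statement in one variable $t$, and we drop the index $j$. For fixed $k$ we have
$$\ddbar G(|t-k|)=\frac{i\,dt\wedge d\ov{t}}{|t-k|^2(\log|t-k|^2)^2}.$$
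For $t$ near a given point $t_0$, the function $G(\delta(t))$ is the maximum of $G(|t-k|)$ over those $k\in K$ with $|t_0-k|\leq 2\delta(t_0)$. For these $k$ we have $|t-k|\leq 3\delta(t)$. Since $r^2(\log r^2)^2$ is increasing for $r<e^{-1}$, each of these functions satisfies the required inequality, and so does their maximum.
\end{proof}

\subsection{Gluing}
We consider possibly singular metrics on $N$, with $|e_j|^2=e^{-\vp_j}$ and $e^{\vp_j}$ continuous. By \eqref{trans}, the weights satisfy $\vp_i=\vp_j+\log|g_{ij}|^2$.

\begin{lemma}\label{glue}
Suppose that $\ddbar\vp_j\geq a\omega$ for some $a\in\R$, and let $\ve>0$. Then there are a neighborhood $V$ of $\M$, a continuous function $u:V\backslash\M\to[-\infty,\infty)$ and a continuous $(1,1)$-form $\gamma\geq 0$ on $V\backslash\M$ such that
$$\ddbar u\geq(a-\ve)\omega+\gamma,$$
and such that on each $(V\cap U_j')\backslash\M$ we have
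$$u=G(\delta_j)+\vp_j+O(1),\qquad\gamma\geq\tfrac{1}{36}\gamma_j.$$
\end{lemma}
\begin{proof}
Choose $\chi_j\in C^\infty_c(U_j'')$ with $0\leq\chi_j\leq 1$ and $\chi_j=1$ on $U_j'$. Choose $\rho>0$ so small that $\rho\,\ddbar\chi_j\geq-\ve\omega$ for all $j$. Put $u_j=G(\delta_j)+\vp_j$. By \eqref{ratio}, the difference
$$u_i-u_j=G(\delta_i)-G(\delta_j)+\log|g_{ij}|^2$$
tends to zero as we approach $\M$. So we can choose $V\subset\bigcup_jU_j'$ such that Lemma \ref{local} holds on $V$, and such that $|u_i-u_j|<\rho/2$ and $\gamma_i\leq 2\gamma_j$ on $(V\cap U_i''\cap U_j'')\backslash\M$. Define
$$u(x)=\max\{u_j(x)+\rho\chi_j(x)\ |\ x\in U_j''\}.$$
Near a point of $V\cap\partial U_j''$ we have $\chi_j=0$, while $\chi_i=1$ for some $i$. The $j$th term can therefore be omitted there. Thus $u$ is locally the maximum of a fixed finite collection of these functions.

Let $\gamma$ be $\frac{1}{18}$ times an average of the $\gamma_j$, formed with a partition of unity subordinate to the $V\cap U_j'$. Then $\frac{1}{36}\gamma_j\leq\gamma\leq\frac19\gamma_j$ on $(V\cap U_j'')\backslash\M$. By Lemma \ref{local}, each term in the maximum satisfies the required lower bound, and hence so does $u$.
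\end{proof}

To smooth $u$ we use Richberg's theorem \cite{Ri} in the following form (see \cite[\S 2]{De2}). If $u$ is finite and continuous, and $\ddbar u\geq\beta$ for a continuous form $\beta$, then for every $\ve>0$ there is a smooth function $\ti{u}$ with $|\ti{u}-u|<\ve$ and $\ddbar\ti{u}\geq\beta-\ve\omega$.

\begin{proposition}\label{complete}
There is a complete K\"ahler metric $\hat{\omega}\geq\omega$ on $X\backslash\M$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{glue} to a smooth metric on $N$, and smooth the result. We get $\ti{u}\in C^\infty(V\backslash\M)$ with $\ddbar\ti{u}\geq\gamma-C\omega$. Let $\chi\in C^\infty_c(V)$ be equal to $1$ near $\M$. For large $C'$, the form
$$\hat{\omega}=C'\omega+\ddbar(\chi\ti{u})$$
satisfies $\hat{\omega}\geq\omega$ everywhere, and $\hat{\omega}\geq\omega+\gamma$ near $\M$.

Suppose that a path of finite $\hat{\omega}$-length leaves every compact subset of $X\backslash\M$. It has finite $\omega$-length, so it converges to a point of $\M$ and eventually stays in a single $U_j'$. The function $\log(-\log\delta_j^2)$ has bounded $\hat{\omega}$-gradient there, because $\hat{\omega}\geq\frac{1}{36}\gamma_j$. But this function tends to infinity along the path, which is a contradiction.
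\end{proof}

\begin{proposition}\label{weight}
If $N$ is big, then there is a smooth plurisubharmonic function $\psi\geq 0$ on $X\backslash\M$ which is strictly plurisubharmonic at some point of each connected component.
\end{proposition}
\begin{proof}
By Kodaira's lemma, $N^m=A\otimes\mathcal{O}(E)$ with $A$ ample and $E$ effective. This gives weights $\vp_j=\frac1m(\vp_{A,j}+\log|s_{E,j}|^2)$ with $\ddbar\vp_j\geq a\omega$ for some $a>0$. Lemma \ref{glue}, with $\ve=a/2$, provides a strictly plurisubharmonic function $u$ on $V\backslash\M$ which tends to $+\infty$ as we approach any point of $\M\backslash E$.

Take a neighborhood $V_1\Subset V$ of $\M$, and a constant $C>1+\sup_{\partial V_1}u$. On the open set $O=\{x\in V_1\backslash\M\ |\ u(x)>C-1\}$, choose a smooth strictly plurisubharmonic function $\ti{u}$ with $|\ti{u}-u|<\frac12$. Let $\kappa$ be a smooth convex function which vanishes on $(-\infty,C]$ and has $\kappa'>0$ on $(C,\infty)$. Then $\psi=\kappa(\ti{u})$ extends by zero to a smooth plurisubharmonic function on $X\backslash\M$. It is strictly plurisubharmonic wherever $\ti{u}>C$.

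Let $U$ be a component of $X\backslash\M$. Each plaque is either contained in $U$ or disjoint from it, so $\partial U\subset\M$ is itself an exceptional set. By Corollary \ref{noinv} it has a point outside $E$. At nearby points of $U$ we have $\ti{u}>C$.
\end{proof}

\section{Compact subvarieties of the complement}\label{se5}

The goal of this section is to prove:

\begin{theorem}\label{iso}
Every compact irreducible subvariety $Z\subset X\backslash\M$ is isotropic.
\end{theorem}

We treat the two cases of Proposition \ref{mov} separately.

\subsection{Big Case}
We may assume that $d=\dim Z\geq 2$. Let $U$ be the component of $X\backslash\M$ which contains $Z$. We work in the $L^2$ spaces of forms on $U$ defined by the metric $\hat{\omega}$ of Proposition \ref{complete} and the weight $e^{-\psi}$ of Proposition \ref{weight}.

\begin{lemma}\label{gr}
The $(2n,2)$-form $\sigma^n\wedge\ov{\sigma}$ lies in the closure of the image of $\db$.
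\end{lemma}
\begin{proof}
For a form $v$ of type $(2n,2)$, the inequality $\hat{\omega}\geq\omega$ implies that $|v|^2_{\hat{\omega}}\,\hat{\omega}^{2n}\leq|v|^2_\omega\,\omega^{2n}$, see \cite[\S VIII.6]{De}. Since $\psi\geq 0$, our form is in $L^2$, and it is $\db$-closed. So it is enough to show that every $L^2$ harmonic form $v$ of type $(2n,2)$ vanishes.

Because $\hat{\omega}$ is complete, the Bochner-Kodaira-Nakano inequality holds for $v$ and gives
$$\int_U\big\langle[\ddbar\psi,\Lambda_{\hat{\omega}}]v,v\big\rangle\,e^{-\psi}\,\hat{\omega}^{2n}\leq 0.$$
In this bidegree the curvature operator is semipositive, and it is positive definite where $\psi$ is strictly plurisubharmonic. So $v$ vanishes on a nonempty open set. Since $U$ is connected, Aronszajn's unique continuation theorem gives $v=0$.
\end{proof}

The current $T=[Z]\wedge\sigma\wedge\omega^{d-2}$ is $\db$-closed, has bidegree $(2n,2n-2)$, and has compact support in $U$. Dolbeault cohomology with compact supports can be computed with either currents or smooth forms. So in this cohomology $T$ is equivalent to $\sigma^n\wedge\tau$, for some smooth $\db$-closed $(0,2n-2)$-form $\tau$ with compact support in $U$. Pairing with $\tau$ is continuous on $L^2$, and it vanishes on the image of $\db$. By Lemma \ref{gr},
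$$\int_Z\sigma\wedge\ov{\sigma}\wedge\omega^{d-2}=\int_U\sigma^n\wedge\ov{\sigma}\wedge\tau=0.$$
The integrand on the left is a positive multiple of the squared norm of $\sigma|_{Z_{\rm reg}}$. Hence $Z$ is isotropic, and Theorem \ref{iso} holds when $N$ is big.

\subsection{Isotropic Case}\label{isocase}
Assume now that $q(N)=0$. By Corollary \ref{model} and Theorem \ref{syz}, there are a model $X'$ and a Lagrangian fibration $f:X'\to\PP^n$ with $N^m=f^*A$. Here we keep the notation $N,\theta$ on $X'$. Let $X_0$ be the common open subset of $X$ and $X'$. Its complement in each of them is analytic of codimension at least two.

\begin{lemma}\label{tangent}
The form $\theta$ pulls back to zero on every smooth fiber of $f$.
\end{lemma}
\begin{proof}
Over a small ball in $B^\circ$ the bundle $N$ is torsion, so it is given by a character of the fundamental group of a fiber. Suppose that $\theta$ is nonzero on some smooth fiber. The cotangent bundle of that fiber is trivial, so the character is trivial there, and hence over all of $B^\circ$.

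Locally over $B^\circ$ we can therefore regard $\theta$ as a holomorphic $1$-form, well defined up to a unit pulled back from the base. Its restrictions to the fibers $F$ define a holomorphic section $a$ of $R^1f_*\C\otimes\mathcal{O}$, which is not identically zero. Let $\xi$ be a holomorphic vector field on the base, with a smooth lift $\ti{\xi}$ of type $(1,0)$. Then the Gauss-Manin derivative $\nabla_\xi a$ is the class of $(\iota_{\ti{\xi}}d\theta)|_F$. Contract the equation $\theta\wedge d\theta=0$ with $\ti{\xi}$ and restrict it to $F$. Since $d\theta|_F=0$, we obtain
$$a\wedge\nabla_\xi a=0\quad\text{in }\ H^2(F,\C)=\Lambda^2H^1(F,\C).$$
Thus $a$ takes values in a flat line, and these lines form a local subsystem of rank one over $B^\circ$.

A K\"ahler class on $X'$ defines a flat symplectic form on $R^1f_*\R$. Since $a$ has type $(1,0)$, this form is nondegenerate on the flat real plane spanned by $\mathrm{Re}\,a$ and $\mathrm{Im}\,a$. The dual bivector of this plane is a global section of $R^2f_*\R$ of rank $2$. The K\"ahler class itself gives a section of rank $2n>2$. This contradicts \eqref{voisin}.
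\end{proof}

Let $X_1=X_0\cap f^{-1}(B^\circ)$, and define
$$K=\ov{f(\M\cap X_1)}\subset\PP^n.$$
This set is nonempty by Corollary \ref{noinv}.

\begin{lemma}\label{stein}
We have $\M\cap X_0=f^{-1}(K)\cap X_0$, and $\PP^n\backslash K$ is Stein.
\end{lemma}
\begin{proof}
By Corollary \ref{noinv} the set $\M\cap X_1$ is dense in $\M$, so $f(\M\cap X_0)\subset K$. For the other inclusion, let $F$ be a smooth fiber which meets $\M\cap X_0$. By Lemma \ref{tangent}, the functions $t_j$ are locally constant on $F$. Hence $\M\cap F\cap X_0$ is open and closed in the connected set $F\cap X_0$, and so $F\cap X_0\subset\M$. Since $f$ is open, every point of $f^{-1}(K)\cap X_0$ is a limit of points of such fibers, and therefore lies in $\M$.

The set $B_1=f(X_1)$ is obtained from $B^\circ$ by removing the points over which $X'\backslash X_0$ has an $n$-dimensional fiber. Its complement in $\PP^n$ is thus a proper analytic subset. Given $b\in K\cap B_1$, choose a holomorphic section $s$ of $f$ over a small ball around $b$, with image in $X_0\cap U_j$ for some $j$. In this ball we have $K=(t_j\circ s)^{-1}(K_j)$. So the complement of $K$ in the ball is the preimage of an open subset of $\C$ under a holomorphic function, and it is Stein.

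We now use a theorem of Grauert-Remmert \cite{GRe} (see also \cite{Ue}). Suppose that $K$ is closed in a complex manifold, that $A'$ is a nowhere dense analytic subset, and that $K\backslash A'$ is dense in $K$. If the complement of $K$ is locally Stein at all points outside $A'$, then it is locally Stein everywhere. This applies with $A'=\PP^n\backslash B_1$. Finally, a locally Stein open subset of $\PP^n$, other than $\PP^n$ itself, is Stein \cite{Fu,Ta}.
\end{proof}

Embed $\PP^n\backslash K$ as a closed submanifold of a Euclidean space. By the Hartogs theorem, the map $f:X_0\backslash\M\to\PP^n\backslash K$ extends to a holomorphic map
\begin{equation}\label{g}
g:X\backslash\M\to\PP^n\backslash K.
\end{equation}
The target is Stein, so $g(Z)$ is a single point $b$.

Let $W$ be a resolution of the graph of $X\dashrightarrow X'$, with projections $p$ and $p'$. We normalize the symplectic form $\sigma'$ of $X'$ so that $p^*\sigma=p'^*\sigma'$. On $p^{-1}(X\backslash\M)$ we have $f\circ p'=g\circ p$. Let $\ti{Z}$ be a component of $p^{-1}(Z)$ which dominates $Z$. Then $p'(\ti{Z})$ lies in the fiber $f^{-1}(b)$, so it is isotropic. It follows that $p^*\sigma$ vanishes on $\ti{Z}$, and hence that $Z$ is isotropic. This completes the proof of Theorem \ref{iso}.

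\section{Proof of the main theorem}\label{se6}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\M$ be an exceptional set. By Lemma \ref{bott}, $S$ has a component of dimension $2n-2$. It is disjoint from $\M$, so it is isotropic by Theorem \ref{iso}. Thus $2n-2\leq n$, which proves (a).

Now let $n=2$. All components of $S$ are isotropic, so Lemma \ref{bott} and \eqref{fuj} give
$$c\,q(N)=\int_XN^2\,\sigma\,\ov{\sigma}=0.$$
We are therefore in the situation of Section \ref{isocase}.

We claim that $N$ is nef on $X$ itself. Let $\nu:\PP^1\to X$ be a rational curve. If $\nu^*\theta\neq 0$, then $\deg\nu^*N\geq 2$. If $\nu^*\theta=0$ and the curve meets $\M$, then it lies in a leaf, and $\deg\nu^*N=0$. If the curve avoids $\M$, then it is contracted by the map $g$ in \eqref{g}. The isomorphism $N^m\cong g^*A$ extends from $X_0\backslash\M$ to $X\backslash\M$, so again $\deg\nu^*N=0$. The claim now follows from Theorem \ref{cones} (b).

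We may thus take $X'=X_0=X$ in Section \ref{isocase}, and Lemma \ref{stein} gives $\M=f^{-1}(K)$. By Lemma \ref{tangent}, over $B^\circ$ the form $\theta$ is a section of $f^*\Omega^1_{\PP^2}\otimes N$. Since $N$ is torsion on the fibers, the resulting meromorphic map from $X$ to the projectivized cotangent bundle of $\PP^2$ is constant on general fibers. It therefore defines a foliation $\G$ on $\PP^2$ with $\F=f^*\G$. Let $\theta_{\G}$ be a twisted $1$-form with isolated zeros which defines $\G$. Then $f^*\theta_{\G}=s\,\theta$, where $s$ is a holomorphic section of a line bundle on $X$.

Suppose that $s$ vanishes on a prime divisor $D$. Then $D$ does not dominate $\PP^2$, and $f(D)$ is a curve because $f$ is equidimensional. The form $\theta_{\G}$ pulls back to zero on this curve. So near a general point, $f(D)$ is a level set of a local first integral $t$ of $\G$. Then $t\circ f$ is a nonconstant local first integral of $\F$ which is constant on $D$. Hence $D$ is invariant, contrary to Corollary \ref{noinv}.

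So $s$ has no zeros. It follows that $f^{-1}(\Sing(\G))\subset S$, and therefore $K\cap\Sing(\G)=\emptyset$. It remains to see that $K$ is a union of leaves. Consider a plaque of $\G$ through a point of $K\cap B^\circ$. Its intersection with $B^\circ$ is connected and dense in it, and it lies in $K$ because $f$ is a submersion over $B^\circ$. So the whole plaque lies in $K$. As $K\cap B^\circ$ is dense in $K$, the same holds for every plaque which meets $K$. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{levi}]
A real analytic Levi-flat hypersurface $M$ is locally of the form $\{\mathrm{Im}\,t=0\}$ for a holomorphic submersion $t$. If $M$ is invariant under $\F$, then $\theta\wedge dt$ vanishes along $M$, and hence identically near $M$. Since $\theta$ has no divisorial zeros, it is a nowhere vanishing multiple of $dt$. So $M$ is an exceptional set, and Theorem \ref{main} applies.
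\end{proof}

\section{Comments about Levi-flat hypersurfaces}\label{se7}

For $n\geq 3$, projective space contains no closed Levi-flat hypersurface at all, by Lins Neto \cite{LN} in the real analytic case and by Siu \cite{Si} in the smooth case. One would like to remove the global foliation from Corollary \ref{levi} in the same way.

The proof of Proposition \ref{meets} works unchanged for any closed Levi-flat hypersurface $M\subset X$, which must therefore meet every divisor. The difficulty lies in Proposition \ref{weight}. On $\PP^n$, the normal bundle of the Levi foliation inherits positive curvature from the Fubini-Study metric. On $X$, the Ricci-flat metric only shows that this curvature has nonnegative trace on the quaternionic lines tangent to the leaves, as it would on a flat torus. In our argument strict positivity comes from the class of $N$ in $H^2(X)$, and for this $N$ has to be defined on all of $X$. We do not know how to extend the Levi foliation, or its normal bundle, beyond a neighborhood of $M$.

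\begin{thebibliography}{99}
\bibitem{AB} M. Adachi, J. Brinkschulte, {\em Dynamical aspects of foliations with ample normal bundle}, Indiana Univ. Math. J. {\bf 72} (2023).
\bibitem{BB} P. Baum, R. Bott, {\em Singularities of holomorphic foliations}, J. Differential Geom. {\bf 7} (1972), 279--342.
\bibitem{Bo} S. Boucksom, {\em Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 37} (2004), 45--76.
\bibitem{Br} M. Brunella, {\em On the dynamics of codimension one holomorphic foliations with ample normal bundle}, Indiana Univ. Math. J. {\bf 57} (2008), 3101--3113.
\bibitem{BP} M. Brunella, C. Perrone, {\em Exceptional singularities of codimension one holomorphic foliations}, Publ. Mat. {\bf 55} (2011), 295--312.
\bibitem{CLS} C. Camacho, A. Lins Neto, P. Sad, {\em Minimal sets of foliations on complex projective spaces}, Publ. Math. IH\'ES {\bf 68} (1988), 187--203.
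\bibitem{De} J.-P. Demailly, {\em Complex analytic and differential geometry}, online book.
\bibitem{De2} J.-P. Demailly, {\em Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.
\bibitem{EM} P. Engel, M. Mauri, {\em Hyperk\"ahler SYZ conjecture}, preprint, arXiv:2610.12277.
\bibitem{Fu} R. Fujita, {\em Domaines sans point critique int\'erieur sur l'espace projectif complexe}, J. Math. Soc. Japan {\bf 15} (1963), 443--473.
\bibitem{GRe} H. Grauert, R. Remmert, {\em Konvexit\"at in der komplexen Analysis}, Comment. Math. Helv. {\bf 31} (1956), 152--183.
\bibitem{GRi} H. Grauert, O. Riemenschneider, {\em Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. {\bf 11} (1970), 263--292.
\bibitem{GL} D. Greb, C. Lehn, {\em Base manifolds for Lagrangian fibrations on hyperk\"ahler manifolds}, Int. Math. Res. Not. IMRN 2014, no. 19, 5483--5487.
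\bibitem{Hu} D. Huybrechts, {\em Compact hyperk\"ahler manifolds: basic results}, Invent. Math. {\bf 135} (1999), 63--113; Erratum {\bf 152} (2003), 209--212.
\bibitem{Hu2} D. Huybrechts, {\em The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. {\bf 326} (2003), 499--513.
\bibitem{Hw} J.-M. Hwang, {\em Base manifolds for fibrations of projective irreducible symplectic manifolds}, Invent. Math. {\bf 174} (2008), 625--644.
\bibitem{LP} C. Lehn, G. Pacienza, {\em Deformations of singular symplectic varieties and termination of the log minimal model program}, Algebr. Geom. {\bf 3} (2016), 392--406.
\bibitem{LT} Y. Li, V. Tosatti, {\em Special K\"ahler geometry and holomorphic Lagrangian fibrations}, arXiv:2308.10553.
\bibitem{LN} A. Lins Neto, {\em A note on projective Levi flats and minimal sets of algebraic foliations}, Ann. Inst. Fourier (Grenoble) {\bf 49} (1999), 1369--1385.
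\bibitem{Liu} Z. Liu, {\em Smoothness criterion for Fano orbifolds and bases of Lagrangian fibrations}, preprint, arXiv:2610.20496.
\bibitem{Liu2} Z. Liu, {\em Local structure of finite morphisms from smooth varieties}, preprint, arXiv:2612.27890.
\bibitem{Ma} D. Matsushita, {\em On fibre space structures of a projective irreducible symplectic manifold}, Topology {\bf 38} (1999), 79--83; Addendum {\bf 40} (2001), 431--432.
\bibitem{Ma2} D. Matsushita, {\em Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. {\bf 7} (2000), 389--391.
\bibitem{Na} Y. Namikawa, {\em On deformations of $\mathbb{Q}$-factorial symplectic varieties}, J. Reine Angew. Math. {\bf 599} (2006), 97--110.
\bibitem{OA1} OpenAI, {\em Projective-space bases of Lagrangian fibrations}, preprint, 2026.
\bibitem{OA2} OpenAI, {\em The strong hyperk\"ahler SYZ conjecture}, preprint, 2026.
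\bibitem{Ri} R. Richberg, {\em Stetige streng pseudokonvexe Funktionen}, Math. Ann. {\bf 175} (1968), 257--286.
\bibitem{Si} Y.-T. Siu, {\em Nonexistence of smooth Levi-flat hypersurfaces in complex projective spaces of dimension $\geq 3$}, Ann. of Math. (2) {\bf 151} (2000), 1217--1243.
\bibitem{Ta} A. Takeuchi, {\em Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif}, J. Math. Soc. Japan {\bf 16} (1964), 159--181.
\bibitem{Ue} T. Ueda, {\em Pseudoconvex domains over Grassmann manifolds}, J. Math. Kyoto Univ. {\bf 20} (1980), 391--394.
\bibitem{Ve} M. Verbitsky, {\em Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. {\bf 6} (1996), 601--611.
\bibitem{Ve2} M. Verbitsky, {\em Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds}, Compos. Math. {\bf 143} (2007), 1576--1592.
\bibitem{Vo} C. Voisin, {\em Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds}, in {\em Geometry of moduli}, 295--326, Abel Symp., 14, Springer, Cham, 2018.
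\bibitem{Xu} Z. Xu, {\em Finite covers and quotient singularities}, preprint, arXiv:2612.24504.
\end{thebibliography}

\end{document}
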